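\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1.2in]{geometry}

\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\hd}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\cl}[1]{\par\smallskip\noindent #1\ }
\newcommand{\done}{\hfill$\square$\par\medskip}
\newcommand{\LL}{\mathcal{L}(Q_m,Q_c)}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\num}{\mathrm{num}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\cnt}{\mathrm{cnt}}
\newcommand{\run}{\mathrm{run}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title{The logic of measure and category is not axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $Q_m$ and $Q_c$ be the quantifiers ``for a non-null set of'' and ``for a non-meager set of''. H.~Friedman proved that adding either one to first order logic gives a logic that is countably compact and recursively axiomatizable over totally Borel structures, with the same axioms in both cases. We settle the compactness, axiomatizability and duality problems for the logic $\LL$ that has both quantifiers.

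\hd{Theorem A.}\textit{There is a sentence of $\LL$ that has totally Borel models, in each of which a designated predicate carries a copy of $(\omega,0,\suc)$. The logic $\LL$ is not countably compact.}

\hd{Theorem B.}\textit{The set of sentences of $\LL$ that hold in all totally Borel structures is $\Pi^1_3$-complete. In particular, it is not recursively enumerable.}

\medskip\noindent The proof of Theorem B also shows that satisfiability is not absolute.

\hd{Corollary.}\textit{There is a sentence that has a totally Borel model iff some real is not constructible, and a sentence that has one iff $0^{\#}$ exists.}

\hd{Theorem C.}\textit{There is a sentence that has a totally Borel model, but has none once $Q_m$ and $Q_c$ are interchanged.}
\end{abstract}

\sect{1.~INTRODUCTION}

In manuscripts of the late 1970s, H.~Friedman introduced the measure quantifier $Q_m$ and the category quantifier $Q_c$. They are interpreted in \textit{totally Borel} structures, that is, structures on a set of reals all of whose definable relations are Borel. Friedman gave a complete calculus for countable theories in $\mathcal{L}(Q_m)$, whose main axiom is a form of Fubini's theorem, and showed that the same calculus is complete for $\mathcal{L}(Q_c)$. Thus both logics are countably compact and recursively axiomatizable, and replacing one quantifier by the other preserves satisfiability. The published accounts of this work are due to Steinhorn \cite{St1,St2}.

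\medskip
These theorems treat one quantifier at a time. They leave the problem of whether the combined logic $\LL$ has a completeness or a compactness theorem, and we know of no earlier answer to either question. The closest later work is that of Mio, Skrzypczak and Michalewski \cite{MSM}, who showed that the category quantifier can be eliminated from the monadic theory of $(\omega,<)$, whereas the measure quantifier makes that theory undecidable. In their setting the standard natural numbers are given in advance. In ours they have to be characterized by a sentence, which neither quantifier can do alone.

\medskip
We show that the two quantifiers together can do this, and that they can impose any $\Pi^1_2$ condition on a set of natural numbers. All our results come from a single sentence $\MC$. It says that two objects agree at boundedly many coordinates if one is random over the other, and at unboundedly many if one is generic over the other. In any Borel model, alternating between these two facts produces four objects whose agreements spell out an arbitrary infinite sequence. This is an oscillation argument in the sense of Todor\v{c}evi\'{c} \cite{To}, close to the coding of reals by triples due to Veli\v{c}kovi\'{c} and Woodin \cite{VW}.

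\medskip
The main difficulty is to find a \textit{totally} Borel model of such a sentence, since a structure that codes all reals and can compute with them will usually define non-Borel sets. We therefore require the computations to be correct only along the edges of an auxiliary graph. Measure and category supply infinite cliques in this graph, along which the computations are meaningful. We then add points realizing every locally correct finite configuration, as in the construction of generic expansions (cf.~\cite{Wi}), so that formulae cannot recognize the meaningful computations.

\medskip
Section 2 collects background material. Section 3 introduces $\MC$ and analyzes its models, and Section 4 constructs such models. Theorems A and B are proved in Section 5, and Theorem C in Section 6. We work in $\mathrm{ZFC}$.

\sect{2.~PRELIMINARIES}

\begin{center}\textbf{2.1.~Totally Borel structures}\end{center}

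\hd{2.1.1.~Definition.}Languages are countable. Functions and constants are officially represented by their graphs. Let $\M$ be a structure whose universe $M$ is a Borel subset of $\mathbb{R}$.

\cl{\textbf{(a)}}$\M\models Q_m w\,\varphi(w)$ iff $\{m\in M:\M\models\varphi(m)\}$ is not Lebesgue null, and $\M\models Q_c w\,\varphi(w)$ iff this set is not meager in $\mathbb{R}$. We write $\forall^m$ for $\lnot Q_m\lnot$ and $\forall^c$ for $\lnot Q_c\lnot$.

\cl{\textbf{(b)}}$\M$ is \textit{totally Borel} if every relation on $M$ defined by a formula of $\LL$ is Borel. Allowing parameters makes no difference, since sections of Borel sets are Borel.

\cl{\textbf{(c)}}A theory is \textit{satisfiable} if it has a totally Borel model. A sentence is \textit{valid} if its negation is not satisfiable.

\begin{itemize}
\item The models that we construct have universe $[0,1]$. Our results therefore also hold under the convention that this is the only universe allowed.
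\end{itemize}

The following facts are standard. See \cite{Ke} for these and for the other descriptive set theory that we use.

\hd{2.1.2.~Proposition.}
\cl{\textbf{(a)}}\textit{A family of pairwise disjoint non-meager Borel sets of reals is countable. The same holds for non-null sets.}

\cl{\textbf{(b)}}\textit{Suppose that $B\subseteq\mathbb{R}$ is Borel and non-meager, and that countably many Borel maps from $B$ to countable discrete spaces are given. Then all these maps are continuous on some $Y\subseteq B$ that is a dense $G_\delta$ subset of an open interval. Such a $Y$ is Polish, and its nonempty relatively open subsets are non-meager in $\mathbb{R}$.}

\cl{\textbf{(c)}}\textit{If $g$ is a continuous open surjection between Polish spaces, then a Borel set $B$ is meager iff $g^{-1}[B]$ is meager.}

\hd{2.1.3.~Lemma.}\textit{Let $R_0$ and $C_0$ be disjoint Borel subsets of a standard Borel space $M$, with $M\setminus(R_0\cup C_0)$ uncountable. Let $\mu$ be an atomless Borel probability measure on $R_0$, and let $C_0$ carry a topology homeomorphic to $\omega^\omega$ that generates its Borel sets. Then there is a Borel isomorphism $h:M\to[0,1]$ such that, for all $B\subseteq M$, $h[B]$ is null iff $B\cap R_0$ is $\mu$-null, and $h[B]$ is meager iff $B\cap C_0$ is meager in $C_0$.}

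\hd{Proof.}Let $D\subseteq[0,1]\setminus\mathbb{Q}$ be a null $G_\delta$ set dense in $[0,1]$. It is zero-dimensional and its compact subsets have empty interior in $D$. So it is homeomorphic to $C_0$ by the Alexandrov--Urysohn theorem \cite[7.7]{Ke}. Let $Z\subseteq[0,1]\setminus D$ be an uncountable null Borel set. It is Borel isomorphic to $M\setminus(R_0\cup C_0)$. Finally, $[0,1]\setminus(D\cup Z)$ with Lebesgue measure is Borel isomorphic to $(R_0,\mu)$ by \cite[17.41]{Ke}. Let $h$ be the union of the three isomorphisms.\done

\begin{center}\textbf{2.2.~Regular sets}\end{center}

\hd{2.2.1.~Definition.}A set $L\subseteq\mathcal{P}(\omega)^n$ is \textit{regular} if it is defined in $(\omega,<)$ by a monadic second order formula without parameters.

\medskip
Regular sets are closed under Boolean operations and projections by definition. Part (a) below is due to B\"{u}chi \cite{Bu} and McNaughton \cite{Mc}. For $k=1$, part (b) is the elimination of the category quantifier over $(\omega,<)$ in \cite{MSM}. The general case follows by iteration, using (a) and the Kuratowski--Ulam theorem.

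\hd{2.2.2.~Theorem.}
\cl{\textbf{(a)}}\textit{Regular sets are Borel.}

\cl{\textbf{(b)}}\textit{If $L\subseteq\mathcal{P}(\omega)^{n+k}$ is regular, then so is the set of those $\overline{X}\in\mathcal{P}(\omega)^n$ for which $\{\overline{Y}:(\overline{X},\overline{Y})\in L\}$ is non-meager in $\mathcal{P}(\omega)^k$.}

\begin{center}\textbf{2.3.~Automata}\end{center}

\hd{2.3.1.~Definition.}The \textit{letters} are $0,1,2$.

\cl{\textbf{(a)}}An infinite sequence of letters is \textit{fair} if each letter occurs infinitely often. The \textit{reduction} of a finite or fair sequence is obtained by replacing each maximal block of equal letters by a single letter. The reduction of a fair sequence is fair.

\cl{\textbf{(b)}}An \textit{automaton} is a triple $(\to_0,\to_1,\to_2)$ of transitive binary relations on $\omega$. A \textit{run} on $\langle i_k:k\in\omega\rangle$ is a function $\rho\in\omega^\omega$ such that $\rho(0)=0$ and $\rho(k)\to_{i_k}\rho(k+1)$ for all $k$.

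\cl{\textbf{(c)}}An automaton is \textit{total} if it has a run on every fair sequence.

\sect{3.~THE SENTENCE MC AND ITS MODELS}

\hd{3.1.~Definition.}The language of $\MC$ has unary predicates $A,S,R,C,V$, called \textit{sorts}. Elements of $A$ are \textit{levels}, elements of $S$ are \textit{states}, and elements of $R\cup C\cup V$ are \textit{points}. All quantifiers, including $Q_m$ and $Q_c$, are relativized according to the following convention: $a,b\in A$; $s\in S$; $x\in R$; $y,z\in C$; $v\in V$; and $p,q$ are points. The other symbols are:

\begin{itemize}
\item a binary relation $<$ and a constant $o$ on $A$;
\item a constant $0$, a unary function $\suc$, and binary relations $\to_0,\to_1,\to_2$ on $S$;
\item relations $E\subseteq A\times(R\cup C)^2$ and $W_0,W_1,W_2\subseteq V\times A$;
\item a binary relation $G$ on points, called \textit{adjacency};
\item functions $\pos:C\to A$ and $\num:V\to S$;
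\item functions $\bd:V\times R\times C^3\to A$ and $\cnt,\run:(V\times R\times C^3)\times C\to S$.
\end{itemize}

\noindent We write $[p=q]$ for $\{a:E(a,p,q)\}$, the set of levels at which $p$ and $q$ \textit{agree}. A \textit{word} is a triple of pairwise disjoint unbounded subsets of $A$. For $v\in V$ and $d=(x,y_0,y_1,y_2)$, the triples $W^v$ and $X^d$ are given by
\[
W^v_i=\{a:W_i(v,a)\},\qquad X^d_i=[x=y_i]\qquad(i<3).
\]
A \textit{frame} is a tuple $u=(v,d)=(v,x,y_0,y_1,y_2)$ such that $X^d$ is a word. A \textit{marker} for this frame is a point $z\in C$ that is adjacent to all five entries of $u$ and for which $[x=z]$ is bounded.

\hd{3.2.~Definition.}$\MC$ is the conjunction of the following axioms.

\cl{(1)}The sorts partition the universe, and the symbols have the stated types. The relation $<$ is a linear order with least element $o$ and no greatest element. Each $E(a,\cdot,\cdot)$ is an equivalence relation on $R\cup C$. Adjacency is symmetric and irreflexive. The function $\suc$ is injective and omits $0$, and each $\to_i$ is transitive.

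\cl{(2)}Each $W^v$ is a word. If $X^d$ is a word and $s\in S$, then there is $v$ with $W^v=X^d$ and $\num(v)=s$.

\cl{(3)}$\forall a\ Q_c z\ (\pos(z)=a)$.

\cl{(4)}$\forall a\ \forall p\in R\cup C\ \ Q_c y\ \big([o,a)\subseteq[p=y]\big)$.

\cl{(5)}$\forall y\ \forall^m x\ ([x=y]$ is bounded$)$, and $\forall x\ \forall^c y\ ([x=y]$ is unbounded$)$.

\cl{(6)}$\forall y_0,y_1,y_2\ \ Q_m x\ \bigwedge_{i<3}\big([x=y_i]=\varnothing\big)$.

\cl{(7)}$\forall p\ \forall^c z\ G(p,z)$, and $\forall z\ \forall^m x\ G(x,z)$.

\cl{(8)}For every frame $u=(v,d)$ and every marker $z$ for $u$:
\begin{itemize}
\item[(a)] if $\pos(z)=o$, then $\cnt(u,z)=\run(u,z)=0$;
\item[(b)] if $\pos(z)\geq\bd(u)$, then $\cnt(u,z)=\num(v)$.
\end{itemize}
Moreover, if $z'$ is a marker for $u$ adjacent to $z$, and $I=[\pos(z),\pos(z'))$, then:
\begin{itemize}
\item[(c)] if $I$ meets exactly one component of $X^d$, then $\cnt(u,z')$ is either $\cnt(u,z)$ or $\suc(\cnt(u,z))$;
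\item[(d)] for each $i<3$, if $I$ meets $W^v_i$ and no other component of $W^v$, then $\run(u,z)\to_i\run(u,z')$.
\end{itemize}

Informally, $\cnt$ counts blocks of the word $X^d$ and must reach $\num(v)$ by the level $\bd(u)$, while $\run$ follows a run of the automaton on the word $W^v$.

\medskip
For the rest of this section, $\M$ is a totally Borel model of $\MC$. By (3) and Proposition 2.1.2(a), $A$ is countable. It need not be well-ordered. For $p\in R\cup C$, let $p\res a$ be the class of $p$ under the equivalence relation $[o,a)\subseteq[p=q]$. By (4) these classes are non-meager, so $p\mapsto p\res a$ is a Borel map into a countable set.

\hd{3.3.~Lemma.}(Oscillation) \textit{Let $R'\subseteq R$ and $C'\subseteq C$ be Borel sets with $R\setminus R'$ null and $C\setminus C'$ meager, and let $\langle i_k:k\in\omega\rangle$ be fair. Then there are $d=(x,y_0,y_1,y_2)\in R'\times(C')^3$ and a cofinal sequence of levels $o=a_0<a_1<\cdots$ such that, for all $k$ and all $i<3$,}
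\[
X^d_i\cap[a_k,a_{k+1})\neq\varnothing\quad\text{iff}\quad i=i_k.
\]
\textit{In particular, $X^d$ is a word.}

\hd{Proof.}By (3), $C'$ is non-meager. Take $Y\subseteq C'$ as in Proposition 2.1.2(b) for the maps $y\mapsto y\res a$, and fix a complete compatible metric on $Y$. Fix also an enumeration $\langle b_k:k\in\omega\rangle$ of $A$.

We construct levels $a_k$, points $y^k_0,y^k_1,y^k_2\in Y$, and decreasing compact sets $B_k\subseteq R'$ of positive measure, such that for all $x\in B_k$ and $i<3$:

\cl{$(i)$}$[x=y^k_i]\subseteq[o,a_k)$;
\cl{$(ii)$}for each $l<k$, the set $[x=y^k_i]$ meets $[a_l,a_{l+1})$ iff $i=i_l$.

\smallskip
Put $a_0=o$ and choose the $y^0_i\in Y$ arbitrarily. Axiom (6) and inner regularity give $B_0$.

Suppose that stage $k$ is complete, and let $i=i_k$. Choose an open neighborhood $U$ of $y^k_i$ in $Y$, of diameter less than $2^{-k}$, on which $y\res a_k$ is constant. For $x\in B_k$, put
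\[
O_x=\{y\in U:[x=y]\not\subseteq[o,a_k)\}.
\]
This set is nonempty by the second half of (5). It is open, because the truth of $E(b,x,y)$ depends only on $x$ and $y\res a$ when $b<a$. Hence a fixed countable dense subset of $U$ meets every $O_x$, and so there is a single $y\in U$ for which $\{x\in B_k:y\in O_x\}$ has positive measure.

By the first half of (5) and the countability of $A$, there is a level $a_{k+1}>a_k,b_k$ such that
\[
\{x\in B_k:y\in O_x\text{ and }[x=y]\subseteq[o,a_{k+1})\}
\]
has positive measure. Let $B_{k+1}$ be a compact subset of it of positive measure. Put $y^{k+1}_i=y$, and $y^{k+1}_j=y^k_j$ for $j\neq i$. Since $y\res a_k=y^k_i\res a_k$, conditions $(i)$ and $(ii)$ hold at stage $k+1$.

Each sequence $\langle y^k_i:k\in\omega\rangle$ converges to some $y_i\in Y$. We have $y^l_i\res a_k=y^k_i\res a_k$ for all $l\geq k$, so $y_i\res a_k=y^k_i\res a_k$ by continuity. Choose $x\in\bigcap_kB_k$. Then $[x=y_i]$ and $[x=y^k_i]$ coincide below $a_k$, and the conclusion follows from $(ii)$.\done

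\hd{3.4.~Lemma.}\textit{For every $v\in V$ there are a frame $u=(v,d)$, pairwise adjacent markers $z_a$ $(a\in A)$ for $u$ with $\pos(z_a)=a$, and a cofinal sequence $o=a_0<a_1<\cdots$ such that each $[a_k,a_{k+1})$ meets exactly one component of $X^d$.}

\hd{Proof.}The markers are chosen before the frame. Going through an enumeration of $A$ in type $\omega$, use (3) and (7) to choose $z_a$ with $\pos(z_a)=a$, adjacent to $v$ and to the finitely many points already chosen. Let
\begin{align*}
R'&=\{x:\text{for all }a,\ G(x,z_a)\text{ and }[x=z_a]\text{ is bounded}\},\\
C'&=\{y:\text{for all }a,\ G(z_a,y)\}.
\end{align*}
By (5), (7) and the countability of $A$, the set $R\setminus R'$ is null and $C\setminus C'$ is meager. Apply Lemma 3.3 to these sets and any fair sequence.\done

\hd{3.5.~Theorem.}\textit{In every totally Borel model of $\MC$, the structure $(S,0,\suc)$ is isomorphic to $(\omega,0,\suc)$, and under this identification $(\to_0,\to_1,\to_2)$ is a total automaton.}

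\hd{Proof.}Let $s\in S$. By Lemma 3.3 some $X^d$ is a word, so (2) gives a point $v$ with $\num(v)=s$. Apply Lemma 3.4 to $v$. By (8a), (8c) and induction on $k$, the state $\cnt(u,z_{a_k})$ is $\suc^n(0)$ for some $n\leq k$. For large $k$ we have $a_k\geq\bd(u)$, and then this state equals $s$ by (8b). Thus every state has the form $\suc^n(0)$. These states are distinct by (1), which proves the first assertion.

Now let $\langle i_k:k\in\omega\rangle$ be fair. Lemma 3.3 and axiom (2) give a point $v$ and levels $o=a'_0<a'_1<\cdots$ such that $W^v_i$ meets $[a'_k,a'_{k+1})$ iff $i=i_k$. Take $u$ and the markers $z_a$ from Lemma 3.4 for this $v$. By (8a) and (8d), the function $\rho(k)=\run(u,z_{a'_k})$ is a run on the given sequence.\done

\sect{4.~CONSTRUCTING TOTALLY BOREL MODELS}

This section proves the converse of Theorem 3.5. Fix a total automaton, and let $\mathcal{S}$ be any expansion of $(\omega,0,\suc,\to_0,\to_1,\to_2)$ to a countable language. The states of our model will form the structure $\mathcal{S}$, and the levels will form a disjoint copy of $(\omega,<)$.

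\medskip
The \textit{spelling} of a word $X$ on $\omega$ is the sequence $\langle i_k:k\in\omega\rangle$ such that the $k$-th element of $X_0\cup X_1\cup X_2$ lies in $X_{i_k}$. It is fair. The \textit{spelling below} $a$ is the finite initial part contributed by the elements less than $a$.

\hd{4.1.~Definition.}Every point will have a \textit{content}, which depends on its sort as follows.

\cl{\textbf{(a)}}The content of $p\in R$ is a function $f_p\in\omega^\omega$.
\cl{\textbf{(b)}}The content of $p\in C$ is a pair $(f_p,\pos(p))\in\omega^\omega\times\omega$.
\cl{\textbf{(c)}}The content of $v\in V$ is a triple $(W^v,\num(v),\rho_v)$, where $W^v$ is a word, $\num(v)\in\omega$, and $\rho_v$ is a run on the spelling of $W^v$.

\smallskip
We put $[p=q]=\{a:f_p(a)=f_q(a)\}$. Thus contents determine the sorts, the symbols $E$, $W_i$, $\pos$, $\num$, and which tuples are frames. The contents form a standard Borel space. Distinct points may have the same content.

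\hd{4.2.~Definition.}Let $u=(v,d)=(v,x,y_0,y_1,y_2)$ be a frame. Let $\ell(a)$ be the length of the reduction of the spelling of $X^d$ below $a$, and let $n(a)$ be the length of the spelling of $W^v$ below $a$. The function $\ell$ is nondecreasing and unbounded. The \textit{default value} of $\bd(u)$ is the least $a$ with $\ell(a)\geq\num(v)$. If $[x=z]$ is finite, the default values of $\cnt(u,z)$ and $\run(u,z)$ are, respectively,
\[
\min\{\num(v),\ \ell(\pos(z))\}\qquad\text{and}\qquad\rho_v\big(n(\pos(z))\big).
\]
If $[x=z]$ is infinite, these two default values are $0$. If $u$ is not a frame, all three default values are $0$.

\begin{itemize}
\item Any instance of (8) in which all values are default values is true, however $G$ is defined. This is immediate for (8a) and (8b). For (8c), appending copies of one letter lengthens a reduction by at most one. For (8d), use the transitivity of $\to_i$.
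\end{itemize}

\hd{4.3.~Definition.}A \textit{configuration} on a finite set of points with given contents consists of a symmetric irreflexive relation $G$ on the set, together with values of $\bd$, $\cnt$ and $\run$ on all suitably sorted tuples from the set. It is \textit{legal} if it satisfies (8).

\medskip
We now build the points in stages. The points of stage $0$ are called \textit{primary}. They are the elements of $R_0=\omega^\omega$ and $C_0=\omega^\omega\times\omega$, each being its own content. Any two distinct primary points are adjacent. There are no primary points of sort $V$, so no function values are needed at this stage. For primary $p$ let $\supp(p)=\{p\}$.

Suppose that everything has been defined on the points of stage at most $n$. The points of stage $n+1$ are all the quadruples $q=(n+1,F,c,\gamma)$ such that:

\begin{itemize}
\item $F$ is a finite list of distinct points of stage at most $n$;
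\item $c$ is a content;
\item $\gamma$ is a legal configuration on $F$ together with one new point of content $c$, and $\gamma$ extends the configuration already present on $F$.
\end{itemize}

\noindent Such a point $q$ is called \textit{secondary}. It has content $c$, and we identify it with the new point of $\gamma$. Put
\[
F_q=F\cup\{q\},\qquad\supp(q)=\{q\}\cup\bigcup_{p\in F}\supp(p).
\]
Both sets are finite, and $F_q\subseteq\supp(q)$. A point $p\neq q$ of stage at most $n+1$ is adjacent to $q$ iff one of the following holds:

\cl{(G1)}$p\in F$, and $p$ is adjacent to $q$ in $\gamma$;
\cl{(G2)}$p$ is primary, $p\notin\supp(q)$, and, if $p\in C_0$, then $[x=p]$ is infinite for every $x\in R\cap\supp(q)$.

\smallskip
Finally, consider a tuple of points whose largest stage is $n+1$. If it is contained in $F_q$ for some $q$ of stage $n+1$, then $q$ is its only entry of that stage, and the tuple receives the values prescribed by the configuration of $q$. Otherwise it receives the default values. Note that the resulting configuration on $F_q$ is exactly $\gamma$.

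\medskip
Let $\M$ consist of the levels, the states and the points of all stages. A configuration on a finite list is coded by a natural number, and legality is a Borel condition. So, by induction, the points of each stage form a standard Borel space on which contents, supports, adjacency and the three functions are Borel. Hence $M$ is a standard Borel space and the basic relations of $\M$ are Borel.

For each $a\in\omega$, choose a probability measure $\mu_a$ on $\omega$ such that
\[
0<\mu_a(\{j\})\leq 2^{-a-3}\quad\text{for all }j\in\omega.
\]
Give $R_0$ the measure $\mu=\prod_a\mu_a$, and give $C_0$ the product topology. We use Lemma 2.1.3 to identify $M$ with $[0,1]$. From now on, therefore, $Q_m$ refers to $(R_0,\mu)$ and $Q_c$ refers to $C_0$.

\hd{4.4.~Lemma.}$\M\models\MC$.

\hd{Proof.}Axiom (1) is clear. By totality, every word and every state occur together in some content of sort $V$. Every content belongs to a point of stage $1$ with $F$ empty. This gives (2). The sets in (3) and (4) contain nonempty open subsets of $C_0$.

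For a fixed $y$, the probability that $a\in[x=y]$ is at most $2^{-a-3}$. The first half of (5) follows by the Borel--Cantelli lemma, and the set in (6) has measure at least $1-3/4$. For a fixed $x$, the points of $C_0$ that agree with $x$ infinitely often form a dense $G_\delta$ set. This gives the second half of (5). Since supports are finite, it also gives (7), by (G2) and the definition of adjacency at stage $0$.

It remains to check (8). Let $u=(v,x,y_0,y_1,y_2)$ be a frame, and let $z,z'$ be markers for $u$ that are equal or adjacent. Let $T$ be the set of entries of $(u,z,z')$. If the values at $u$, $(u,z)$ and $(u,z')$ are all default values, there is nothing to prove. Otherwise there is a secondary point $p\in T$ such that $F_p$ contains all entries of $u$. Among the secondary points of $T$ whose support contains all entries of $u$, choose $q$ of maximal stage.

\hd{Claim.}\textit{Every $w\in T$ adjacent to $q$ belongs to $F_q$.}

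\smallskip
If $w$ had a larger stage than $q$, then, since $q$ is not primary, the adjacency would come from (G1) for $w$. This would give $\supp(q)\subseteq\supp(w)$, contrary to the choice of $q$. So the adjacency comes from (G1) or (G2) for $q$. If it came from (G2), then $w\notin\supp(q)$, so $w$ would be $z$ or $z'$. But then $[x=w]$ is finite and $x\in\supp(q)$, which (G2) forbids. Thus (G1) applies, proving the claim.

\smallskip
If $q$ is $z$ or $z'$, then it is adjacent to every other member of $T$, and so $T\subseteq F_q$. Otherwise $q$ is an entry of $u$, and the claim gives $z,z'\in F_q$. In this case $q\in F_p$, so $q=p$ by the maximality of its stage, and again $T\subseteq F_q$. The configuration on $F_q$ is legal, so this instance of (8) holds.\done

We next show that formulae see very little of $\M$. The reduction to monadic logic is in the style of Feferman and Vaught \cite{FV}.

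\hd{4.5.~Definition.}Let $\overline{m}$ be a finite tuple of distinct elements of $M$. The following data are indexed by positions in $\overline{m}$, and all arguments range over entries of $\overline{m}$.

\cl{\textbf{(a)}}The \textit{diagram} $\delta(\overline{m})$ records the sorts of the entries, the adjacencies among them, the numerical values of those entries that are states, and the values of $\num$, $\cnt$ and $\run$.

\cl{\textbf{(b)}}The \textit{pattern} $\pi(\overline{m})$ is the finite list of the following subsets of $\omega$: the sets $[p=q]$ and $W^v_i$, the singletons $\{a\}$ of those entries that are levels, and the singletons $\{\pos(z)\}$ and $\{\bd(u)\}$.

\smallskip
There are only countably many diagrams. The length and indexing of the pattern depend only on the sorts of the entries. Both $\delta$ and $\pi$ are Borel maps.

\hd{4.6.~Lemma.}\textit{For every formula $\varphi(\overline{w})$ of $\LL$ there are regular sets $L_{\varphi,\delta}$, only finitely many of them distinct, such that for every tuple $\overline{m}$ of distinct elements,}
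\[
\M\models\varphi(\overline{m})\quad\text{iff}\quad\pi(\overline{m})\in L_{\varphi,\delta(\overline{m})}.
\]

\hd{Proof.}We use induction on the number of logical symbols, allowing dummy variables in $\overline{w}$. Atomic formulae involving $<$, $o$, $E$, $W_i$, $\pos$ or $\bd$ express regular conditions on the pattern that depend only on the sorts. All other atomic formulae, including those of the language of $\mathcal{S}$, are decided by the diagram. The Boolean steps are immediate.

For the quantifier steps, assume the lemma for $\varphi(\overline{w},w)$, and let $\overline{m}$ have diagram $\delta$ and pattern $\pi$. Let $p_1,\dots,p_k$ be its entries in $R\cup C$. Call a proposed list of sets $[w=p_1],\dots,[w=p_k]$ \textit{coherent} if, at each level, it extends the agreement relation on $p_1,\dots,p_k$ to an equivalence relation on $p_1,\dots,p_k,w$. Coherence is a regular condition on the list and $\pi$. Every coherent list is realized by some $f_w\in\omega^\omega$: at each level, either copy the required value or take a fresh one.

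\medskip\noindent\textit{The quantifier $\exists$.} Witnesses among the entries of $\overline{m}$ are handled by the inductive hypothesis for the formulae $\varphi(\overline{w},w_j)$. So consider a diagram $\delta'$ that extends $\delta$ by a new entry. We show that there is a regular relation $\mathrm{Ext}_{\delta'}$, independent of $\overline{m}$, such that $\mathrm{Ext}_{\delta'}(\pi,\pi')$ holds iff some extension $(\overline{m},m)$ has diagram $\delta'$ and pattern $\pi'$.

If the new entry is a state, the condition is $\pi'=\pi$. If it is a level, the condition is that $\pi'$ extends $\pi$ by the singleton of a level that is not an entry of $\overline{m}$. If it is a point, the conditions are:

\cl{$(i)$}$\pi'$ extends $\pi$;
\cl{$(ii)$}the new agreement sets, if any, are coherent; the new triple $W$, if any, is a word; and the new sets for $\pos$ and $\bd$ are singletons;
\cl{$(iii)$}all instances of (8) on the extended tuple hold when evaluated using $\delta'$ and $\pi'$.

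\smallskip
These conditions are necessary by Lemma 4.4. Conversely, suppose that they hold. By $(ii)$ we can choose a content $c$ with the prescribed data. For sort $V$ this uses the totality of the automaton. By $(i)$ and $(iii)$, the pair $(\delta',\pi')$ describes a legal configuration $\gamma$ extending the configuration on the list $F$ of points in $\overline{m}$. For large $n$, the point $(n+1,F,c,\gamma)$ is then the required $m$.

All three conditions are regular. They depend on $\delta'$ only through the sorts, the adjacencies, and the truth values of finitely many atomic statements about its states in the symbols $=$, $0$, $\suc$, $\to_i$. Hence only finitely many distinct relations $\mathrm{Ext}_{\delta'}$ occur. A new witness for $\varphi$ exists iff $\pi$ belongs to
\[
\bigcup_{\delta'\text{ extending }\delta}\big\{\pi:\exists\pi'\,\big(\mathrm{Ext}_{\delta'}(\pi,\pi')\wedge\pi'\in L_{\varphi,\delta'}\big)\big\}.
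\]
The terms of this union come from a finite family of regular sets that does not depend on $\delta$. So the union is regular, and only finitely many such unions occur.

\medskip\noindent\textit{The quantifier $Q_m$.} Almost every $x\in R_0$ lies outside the supports of the points of $\overline{m}$ and has all the sets $[x=p_j]$ finite. Such an $x$ is adjacent to every point of $\overline{m}$. Every tuple from $(\overline{m},x)$ that contains $x$ receives default values, because $x\notin F_q$ for every secondary entry $q$. These values are $0$, because $x$ belongs to no frame formed from $(\overline{m},x)$. Thus $\delta'=\delta(\overline{m},x)$ is determined by $\delta$, and $\pi(\overline{m},x)$ is determined, in a regular way, by $\pi$ and the sets $[x=p_j]$.

There are countably many coherent lists of finite sets, and each of them occurs with positive probability. Indeed, choose $N$ above all their elements with $k\sum_{a\geq N}2^{-a-3}<1$. The required behavior below $N$ has positive probability since each $\mu_a$ has full support. The absence of agreements from $N$ onwards is an independent event of positive probability.

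Consequently, $Q_mw\,\varphi(\overline{m},w)$ holds iff some coherent list of finite sets yields a pattern in $L_{\varphi,\delta'}$. This is a regular condition on $\pi$, determined by $L_{\varphi,\delta'}$ and the sorts.

\medskip\noindent\textit{The quantifier $Q_c$.} Let $K$ be the union of the supports of the points of $\overline{m}$. Comeagerly many $y\in C_0$ have the following properties: $y\notin K$; the set $[x=y]$ is infinite for every $x\in R\cap K$; and $[x=y]$ meets $[x=y']$ whenever $x\in R\cap K$, $y'\in C\cap K$ and $[x=y']$ is infinite.

Such a $y$ is adjacent to every point of $\overline{m}$, and every tuple from $(\overline{m},y)$ that contains $y$ receives default values. The third property shows that $y$ belongs to no frame formed from $(\overline{m},y)$. The second shows that $\cnt(u,y)=\run(u,y)=0$ for every $u$ from $\overline{m}$. So all the new values are $0$. Again $\delta'=\delta(\overline{m},y)$ is determined by $\delta$, and $\pi(\overline{m},y)$ is determined, in a regular way, by $\pi$, $\pos(y)$ and the sets $[y=p_j]$.

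For each level $a$, let $Z_a$ be the finite discrete space consisting of the classes of $p_1,\dots,p_k$ under agreement at $a$, and one further element ``none''. The coherent lists correspond to the elements of $Z=\prod_aZ_a$, and there is a natural map $\omega^\omega\to Z$ sending $f_y$ to its list. Define also a map $\mathcal{P}(\omega)^k\to Z$. At level $a$, it sends $\overline{Y}$ to the class of $p_j$ for the least $j$ with $a\in Y_j$, or to ``none'' if there is no such $j$. Both maps are products of surjections between discrete spaces, so they are continuous, open and onto.

By Theorem 2.2.2(a) and Proposition 2.1.2(c), it follows that $Q_cw\,\varphi(\overline{m},w)$ holds iff, for some value of $\pos(y)$, non-meagerly many $\overline{Y}$ yield a pattern in $L_{\varphi,\delta'}$. That pattern is definable in $(\omega,<)$ from $\pi$, $\pos(y)$ and $\overline{Y}$. By Theorem 2.2.2(b), we obtain a regular condition on $\pi$, determined by $L_{\varphi,\delta'}$ and the sorts.\done

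\hd{4.7.~Theorem.}\textit{$\M$ is a totally Borel model of $\MC$ with universe $[0,1]$, and its states form a copy of $\mathcal{S}$.}

\hd{Proof.}In view of Lemma 4.4, only total Borelness remains. By Lemma 4.6, the tuples of distinct elements that satisfy $\varphi$ form the set
\[
\bigcup_\delta\{\overline{m}:\delta(\overline{m})=\delta\text{ and }\pi(\overline{m})\in L_{\varphi,\delta}\}.
\]
By Theorem 2.2.2(a), this is a countable union of Borel sets. Tuples with repetitions are handled by identifying variables in $\varphi$.\done

\sect{5.~MAIN RESULTS}

Theorems 3.5 and 4.7 together give the following description of the models of $\MC$. Theorems A and B are derived from it as Theorems 5.2 and 5.4.

\hd{5.1.~Theorem.}\textit{Let $\mathcal{S}$ be a structure for a countable language containing $0$, $\suc$, $\to_0$, $\to_1$, $\to_2$. The following are equivalent:}

\cl{$(i)$}\textit{$\mathcal{S}$ is isomorphic to the structure on the states of a totally Borel model of $\MC$.}
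\cl{$(ii)$}\textit{$\mathcal{S}$ is isomorphic to an expansion of $(\omega,0,\suc)$ in which $(\to_0,\to_1,\to_2)$ is a total automaton.}

\hd{5.2.~Theorem.}\textit{$\MC$ is satisfiable, and $(S,0,\suc)\cong(\omega,0,\suc)$ in all its totally Borel models. Moreover, there is an unsatisfiable recursive theory in a finite language all of whose finite subsets are satisfiable.}

\hd{Proof.}The automaton in which each $\to_i$ is $\omega\times\omega$ is total, so the first assertion follows from Theorem 5.1. For the second, take a new constant $c$ and the theory
\[
\{\MC,\ S(c)\}\cup\{c\neq\suc^n(0):n\in\omega\}.
\]
By Theorem 5.1 it is unsatisfiable, while each finite subset has a model in which $c$ is a sufficiently large number.\done

\hd{5.3.~Lemma.}\textit{Let $\psi(e,X)$ be a $\Pi^1_2$ formula, where $e\in\omega$ and $X\subseteq\omega$. From $e$ one can compute a sentence $\sigma_e$ that implies $\MC$ and has an additional unary predicate on $S$, such that the interpretations of this predicate in totally Borel models of $\sigma_e$ are exactly the sets $X$ for which $\psi(e,X)$ holds.}

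\hd{Proof.}Write $\psi(e,X)$ as $\forall r\in2^\omega\ \theta(e,X,r)$, where $\theta$ is $\Sigma^1_1$. For $t\in3^\omega$, define $t^*\in2^\omega$ by $t^*(n)=\min\{t(4n),1\}$. Every $r\in2^\omega$ equals $t^*$ for a fair sequence $t$ that is its own reduction, namely the concatenation of the blocks $(r(n),2,1-r(n),2)$. By the normal form theorem, there is a primitive recursive relation $T$ such that
\[
\theta(e,X,t^*)\quad\text{iff}\quad\exists f\in\omega^\omega\ \forall n\ T(e,X\res n,t\res n,f\res n).
\]

Identify $\omega$ recursively with the set of pairs $(\xi,\eta)\in3^{<\omega}\times\omega^{<\omega}$ of equal length, so that $0$ is the pair of empty sequences. Declare $(\xi,\eta)\to_i(\xi',\eta')$ iff all of the following hold:

\begin{itemize}
\item $\xi'$ ends with $i$;
\item $T(e,X\res n,\xi'\res n,\eta'\res n)$ holds for all $n\leq|\xi'|$;
\item either $(\xi',\eta')=(\xi,\eta)$, or else $\xi$ does not end with $i$, $\xi'=\xi^\frown i$, and $\eta'$ extends $\eta$.
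\end{itemize}

\noindent The second of two consecutive $\to_i$-steps cannot change the state, so $\to_i$ is transitive.

Consider a fair sequence with reduction $t$. In any run on it, the first coordinates have union $t$, and the union of the second coordinates is a witness $f$ for $\theta(e,X,t^*)$. Conversely, any such witness determines a run. Hence the automaton is total iff $\psi(e,X)$ holds.

The relations $\to_i$ are arithmetical in $X$, uniformly in $e$. Add symbols $+$, $\cdot$ and $X$ on $S$. Let $\sigma_e$ be the conjunction of $\MC$, the recursion equations for $+$ and $\cdot$, and the arithmetical definitions of the relations $\to_i$. On $(\omega,0,\suc)$ the recursion equations determine the standard operations, so Theorem 5.1 gives the result.\done

\hd{5.4.~Theorem.}\textit{The set of valid sentences of $\LL$ is $\Pi^1_3$-complete under many-one reductions. It is $\Pi^1_3$-hard already for a fixed finite language.}

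\hd{Proof.}Every $\Sigma^1_3$ subset of $\omega$ has the form $\{e:\exists X\,\psi(e,X)\}$ with $\psi\in\Pi^1_2$. By Lemma 5.3, this is the set of $e$ for which $\sigma_e$ is satisfiable. This proves hardness.

For the upper bound, observe that a sentence $\sigma$ is satisfiable iff there is a real coding a nonempty Borel set $M\subseteq\mathbb{R}$, and Borel sets $B_\varphi\subseteq M^n$ for all formulae $\varphi(w_1,\dots,w_n)$ in the language of $\sigma$, that obey the recursive clauses for satisfaction and make $\sigma$ true. Being a Borel code is $\Pi^1_1$, and membership in a coded set has both a $\Sigma^1_1$ and a $\Pi^1_1$ definition. So the clauses for atomic formulae, the connectives and $\exists$ are $\Pi^1_2$.

A Borel set is null iff it is contained in a null $G_\delta$ set, and non-null iff it contains a compact set of positive measure. It is meager iff it is covered by a sequence of closed nowhere dense sets, and non-meager iff it contains a dense $G_\delta$ subset of an interval. All four conditions are $\Sigma^1_2$, uniformly for sections of coded sets. Since they form two complementary pairs, the clauses for $Q_m$ and $Q_c$ are $\Pi^1_2$ as well. Thus satisfiability is $\Sigma^1_3$.\done

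\hd{5.5.~Corollary.}\textit{For every $\Sigma^1_3$ statement $\Phi$ there is a sentence of $\LL$ whose satisfiability is equivalent to $\Phi$, provably in $\mathrm{ZFC}$. In particular:}

\cl{\textbf{(a)}}\textit{Some sentence is satisfiable iff there is a nonconstructible real.}
\cl{\textbf{(b)}}\textit{Some sentence is satisfiable iff $0^{\#}$ exists.}

\hd{Proof.}The first assertion follows from Lemma 5.3. The statements in (a) and (b) are $\Sigma^1_3$, since ``$X$ is not constructible'' and ``$X=0^{\#}$'' are $\Pi^1_2$; see \cite[\S\S13--14]{Ka}.\done

\hd{5.6.~Remark.}In the sentences $\MC$ and $\sigma_e$, no occurrence of $Q_m$ or $Q_c$ lies in the scope of another. So the results of this section hold for the fragment in which these quantifiers are not nested.

\hd{5.7.~Remark.}The results also hold if the quantifier $Q$ (``for uncountably many'') is added to the logic and to the definition of total Borelness. To see this, give each secondary point an additional dummy coordinate from $2^\omega$. Every extension by a new point in the proof of Lemma 4.6 is then realized continuum many times. Since there are only countably many levels and states, $Qw\,\varphi(\overline{m},w)$ holds iff some point outside $\overline{m}$ satisfies $\varphi$, and this case is covered by the step for $\exists$. The upper bound persists because a Borel set either is covered by a sequence of reals or contains a perfect set, and both alternatives are $\Sigma^1_2$.

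\sect{6.~THE FAILURE OF DUALITY}

The \textit{dual} of a sentence is obtained by interchanging $Q_m$ and $Q_c$. By Friedman's theorems, dualizing preserves satisfiability when only one of the two quantifiers occurs. Since $\MC$ is satisfiable, the next result proves Theorem C.

\hd{6.1.~Theorem.}\textit{The dual of $\MC$ has no totally Borel model.}

\hd{Proof.}Suppose that it has one. By the dual of (3), $A$ is countable and $C$ is non-null. By the dual of (4), each map $p\mapsto p\res a$ has countable range. By the dual of (6), $R$ is non-meager. Take $Y\subseteq R$ as in Proposition 2.1.2(b) for the maps $x\mapsto x\res a$, and let $D$ be a countable dense subset of $Y$.

Fix $y\in C$. The sets
\[
\{x\in Y:[x=y]\subseteq[o,a)\}\qquad(a\in A)
\]
are closed in $Y$, and their union is non-meager by the dual of the first half of (5). One of them therefore has nonempty interior in $Y$, and so meets $D$. As $y$ was arbitrary,
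\[
C=\bigcup_{x\in D}\{y\in C:[x=y]\text{ is bounded}\}.
\]
Each set in this countable union is null by the dual of the second half of (5). This contradicts the fact that $C$ is non-null.\done

All our arguments rest on axiom (5), which is a failure of the scheme
\[
\forall^m w\ \forall^c w'\ \varphi\ \leftrightarrow\ \forall^c w'\ \forall^m w\ \varphi.
\]
They give no information about the following two questions.

\hd{6.2.~Question.}\textit{Are Friedman's axioms for the two quantifiers, together with this scheme, complete for the totally Borel structures that satisfy the scheme?}

\hd{6.3.~Question.}\textit{For which other pairs of definable $\sigma$-ideals with the countable chain condition is the logic with the two associated quantifiers countably compact?}

\end{document}
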